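\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\begin{document}
\title{Absence of vortices in a slowly rotating condensate:\\ a proof by averaging over circles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Aftalion, Jerrard and Royo-Letelier: below the first critical velocity, the ground state of a rotating Bose--Einstein condensate coincides, up to a phase, with the ground state at rest. We keep the sharp leading constant, the $\log|\log\ep|$ correction and the whole class of potentials. No vortex ball construction is used, directly or through a quoted result. Instead, we bound the angular momentum linearly by the excess energy, by averaging the inequality $|d|\le d^2$ for winding numbers over all small circles and applying Plancherel's theorem.
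\end{abstract}

\section{Introduction}

A trapped Bose--Einstein condensate responds to a fast enough rotation by creating quantized vortices. Its density is appreciable only in a bounded region, the bulk, and a vortex lying outside this region would be almost invisible, both in experiments and in an expansion of the energy. Pitaevskii asked whether such vortices can be present while the bulk is still vortex free.

In two dimensions, the state of the condensate is a minimizer, under the constraint $\int_{\R^2}|u|^2=1$, of the Gross--Pitaevskii energy $E_\ep(u)=G_\ep(u)-\Omega M(u)$, where
\[
G_\ep(u)=\int_{\R^2}\frac12|\nabla u|^2+\frac{|u|^4}{4\ep^2}+\frac{V|u|^2}{2\ep^2},
\qquad
M(u)=\int_{\R^2}x^\perp\cdot(iu,\nabla u).
\]
Here $\ep>0$ is small, $V$ is the trap, $\Omega$ is the angular velocity and $x^\perp=(-x_2,x_1)$. The current is $(iu,\nabla u)=\operatorname{Im}(\bar u\nabla u)$, which equals $|u|^2\nabla\varphi$ when $u=|u|e^{i\varphi}$.

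For harmonic traps, Ignat and Millot \cite{IM1,IM2} found the velocity, of order $|\log\ep|$, at which a vortex enters the bulk. Aftalion, Jerrard and Royo-Letelier \cite{AJR} then answered Pitaevskii's question in the negative, for radial traps whose bulk is a disk: below that velocity, the minimizer does not depend on $\Omega$ at all. Later, Karali and Sourdis \cite{KS} gave a much finer description of the ground state at rest, and Aftalion, Noris and Sourdis \cite{ANS} proved the absence of vortices for two component condensates at low rotation.

The proof in \cite{AJR} has two stages. Vortices are first excluded from the bulk by a weighted Jacobian estimate \cite[Lemma 8]{J}, which rests, through \cite{JS}, on the vortex ball method of Jerrard \cite{Je} and Sandier \cite{Sa}. A second argument then identifies the minimizer. In this paper we replace both stages by one inequality, valid for every wave function, and we prove it using only textbook facts.

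\subsection{Assumptions}

We assume that
\begin{equation}\label{V1}
V\in C^1(\R^2)\text{ is radial and nonnegative},\qquad \liminf_{r\to\infty}V(r)/r^2>0 .
\end{equation}
Define $\lambda_0$ by $\int_{\R^2}(\lambda_0-V)^+=1$ and set $a=\lambda_0-V$. We require the bulk $\cd=\{a>0\}$ to be a disk $B_R=B_R(0)$ with a nondegenerate edge:
\begin{equation}\label{V2}
a>0\text{ on }[0,R),\qquad a<0\text{ on }(R,\infty),\qquad V'(R)>0 .
\end{equation}
The potential need not be monotone.

Every potential allowed in \cite{AJR} satisfies these conditions. Indeed, it is assumed there that $V$ is radial, nonnegative, $C^1$ and comparable to $r^p$ at infinity with $p\ge2$, and that $\{V<\lambda_0+\delta\}=B_{R_\delta}$ for small $|\delta|$, where $\delta\mapsto R_\delta$ is $C^1$ with positive derivative. Differentiating $V(R_\delta)=\lambda_0+\delta$ gives $V'(R)>0$. Moreover any $r>R$ exceeds some $R_\delta$ with $\delta>0$, so that $a(r)<0$.

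The letters $c,C$ denote positive constants depending only on $V$, unless stated otherwise. From \eqref{V1} and \eqref{V2},
\begin{equation}\label{a}
c(R-r)\le a(r)\le C(R-r)\ \text{ for }r\le R,\qquad -a(r)\ge c(r^2-R^2)\ \text{ for }r\ge R .
\end{equation}
We work in the Hilbert space $X=\{u\in H^1(\R^2;\mathbb C):\int V|u|^2<\infty\}$, in which $C_c^\infty$ is dense, and we set $\ch=\{u\in X:\int|u|^2=1\}$. By \eqref{V1}, the integral $M(u)$ converges absolutely and is continuous on $X$.

\subsection{Main result}

Let $\eta=\eta_\ep$ be the positive minimizer of $G_\ep$ in $\ch$. As in \cite{AJR}, the critical velocity is expressed through
\[
f_0(r)=\frac1{a(r)}\int_r^Rs\,a(s)\,ds\ \text{ for }r<R,\qquad f_0(r)=0\ \text{ for }r\ge R,\qquad \omega_0=\frac1{2\|f_0\|_\infty}.
\]

\begin{thm}\label{T1}
Assume \eqref{V1} and \eqref{V2}. There is $\ep_0>0$ such that, if $0<\ep<\ep_0$ and
\begin{equation}\label{Om}
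|\Omega|\le\omega_0|\log\ep|-5\omega_0\log|\log\ep|,
\end{equation}
then every $u\in\ch$ satisfies
\begin{equation}\label{coercive}
E_\ep(u)-E_\ep(\eta_\ep)\ge\frac{\log|\log\ep|}{2|\log\ep|}\,\big(G_\ep(u)-G_\ep(\eta_\ep)\big).
\end{equation}
The minimizers of $E_\ep$ in $\ch$ are then exactly the functions $e^{i\alpha}\eta_\ep$, with $\alpha\in\R$ constant.
\end{thm}

The last assertion is the main theorem of \cite{AJR} (Theorem 1.1 there), with the same $\omega_0$ and with the explicit value $\omega_1=5\omega_0$ for the second constant. It also contains their Theorem 1.3. For $V=r^2$, the constant $\omega_0$ is optimal by \cite{IM1}.

Their conditional result, Theorem 1.2, is no longer needed as an intermediate step. We include it because it follows from the same computation.

\begin{thm}\label{T2}
Assume \eqref{V1} and \eqref{V2}, and fix $A>0$. For $\ep$ small enough and $|\Omega|\le A|\log\ep|$, a minimizer $u$ of $E_\ep$ in $\ch$ such that $|u|\ge\frac12\eta_\ep$ for $|x|\le R-|\log\ep|^{-3/2}$ has the form $e^{i\alpha}\eta_\ep$.
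\end{thm}

\subsection{Main ideas of the proof}

Write $u=\eta v$. By the identity of Lassoued and Mironescu \cite{LM}, the excess energy $G_\ep(u)-G_\ep(\eta)$ is a weighted Ginzburg--Landau energy of $v$. Since $\eta$ is radial, $M(u)$ is a weighted integral in $r$ of the quantities $\int_{B_r}Jv$, where
\[
Jv=\det\nabla v=\tfrac12\nabla\times(iv,\nabla v),\qquad |Jv|\le\tfrac12|\nabla v|^2 .
\]
Outside the bulk, this pointwise bound suffices. That observation, and the Gaussian barrier used to justify it, are taken from \cite{AJR}. Inside the bulk, we have to gain a factor $|\log\ep|$ with the right constant.

Consider the circulation $\Gamma(x,t)$ of the current around the circle $\partial B_t(x)$. It is close to a multiple of $2\pi$, so $2\pi|\Gamma|\le\Gamma^2$, up to an error proportional to the energy on the circle. We integrate this inequality against $dx\,dt/t^3$. On the left, each scale $t$ sees the whole vorticity, and this produces the logarithm. On the right, Plancherel's theorem gives the Dirichlet energy, with exactly the constant required. No vortex has to be located or counted.

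The treatment of a single circle and the use of $|d|\le d^2$ are familiar from \cite{Je,Sa}. The Plancherel step is a planar form of the Fefferman--de la Llave decomposition of a Coulomb energy into the squared charges of balls \cite{FL,HS}. We have not found in the literature the combination of the two as a substitute for growing and merging balls.

All the resulting errors are small \emph{multiples of the energy}. The estimate used in \cite{AJR} has an additive error, and so it shows only that the energy of $v$ is small. Here we find at once that it vanishes, and neither a gradient bound on the minimizer nor a second stage is needed. The properties of $\eta$ that we use follow from the maximum principle and Harnack's inequality, without an energy expansion or any monotonicity of $\eta$.

\section{Properties of auxiliary functions}

Since $X$ embeds compactly in $L^2$, the functional $G_\ep$ has a minimizer $\eta$ in $\ch$, which we may replace by its modulus. By elliptic regularity and the strong maximum principle, $\eta$ is a positive $C^2$ solution of
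\begin{equation}\label{EL}
\ep^2\Delta\eta=(\eta^2-b)\,\eta,\qquad b:=\lambda_\ep-V,
\end{equation}
for some $\lambda_\ep\in\R$. From these facts alone, we check in Section \ref{S:split} that $\eta$ is unique and therefore radial. Being a radial $H^1$ function, it tends to $0$ at infinity. Define
\[
\xi(r)=\int_r^\infty s\,\eta^2(s)\,ds,\qquad h=\ep^{2/3},
\]
and note that \eqref{a} gives
\begin{equation}\label{f0}
f_0(r)\le C(R-r)^+\le Ca^+(r).
\end{equation}

\begin{lem}\label{L:eta}
For $\ep$ small enough,
\begin{align}
c(R-r+h)\le\eta^2(r)&\le C(R-r+h)&&\text{for }0\le r\le R,\label{eta}\\
\xi(r)&\le\big(f_0(r)+Ch\big)\,\eta^2(r)&&\text{for all }r\ge0.\label{xi}
\end{align}
\end{lem}

Bounds of this kind are known, see \cite{AAB,IM1,AJR,KS}. We give a direct proof, starting from a classical comparison of Keller--Osserman type.

\begin{proof}
\emph{Step 1: local comparison.} We claim that
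\begin{equation}\label{loc}
|\eta^2-b^+|\le Ch\quad\text{in }\overline B_{R+1}.
\end{equation}
We use twice the fact that $\Delta p/p\le\Delta q/q$ at an interior maximum of a quotient $p/q$ of positive $C^2$ functions. Fix $x\in\overline B_{R+1}$, and let $\phi$ be the first Dirichlet eigenfunction of $B_h(x)$, with $0<\phi\le\phi(x)=1$. By scaling,
\[
\frac{\Delta\phi}{\phi}\ge-\frac C{h^2},\qquad
\frac{\Delta(1/\phi)}{1/\phi}=\frac{2|\nabla\phi|^2}{\phi^2}-\frac{\Delta\phi}\phi\le\frac C{h^2\phi^2}.
\]
Recall that $\ep^2=h^3$. At a maximum point $y\in B_h(x)$ of $\phi/\eta$, equation \eqref{EL} gives $\eta^2(y)\ge b(y)-Ch$. At a maximum point $z\in B_h(x)$ of $\phi\eta=\eta/(1/\phi)$, it gives $\eta^2(z)\le b(z)+Ch/\phi^2(z)$. Hence
\[
b(y)-Ch\le\frac{\eta^2(y)}{\phi^2(y)}\le\eta^2(x)\le\phi^2(z)\eta^2(z)\le b^+(z)+Ch .
\]
Since $\eta^2\ge0$ and $V$ is Lipschitz on $B_{R+2}$, this proves \eqref{loc}.

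\medskip
\emph{Step 2: the tail and the multiplier.} Integrating $\eta^2\ge a+\lambda_\ep-\lambda_0-Ch$ over $B_R$, where $a$ has integral $1$, we get $\lambda_\ep\le\lambda_0+Ch$. By \eqref{a}, there is then a constant $K$ such that
\[
-b(r)\ge c(r^2-R^2)-Ch\ge hr^2\quad\text{for }r\ge R+Kh .
\]
Thus $\Delta\eta\ge h^{-2}|x|^2\eta$ in this region, whereas $g=e^{-|x|^2/(2h)}$ satisfies $\Delta g\le h^{-2}|x|^2g$. Both functions vanish at infinity. The maximum principle outside $B_r$ therefore gives $\eta(s)\le\eta(r)e^{-(s^2-r^2)/(2h)}$ for $s\ge r\ge R+Kh$, and so
\begin{equation}\label{tail}
\xi(r)\le\tfrac h2\,\eta^2(r)\quad\text{for }r\ge R+Kh .
\end{equation}
By \eqref{tail} and \eqref{loc}, the mass $2\pi\xi(R+1)$ outside $B_{R+1}$ is at most $Ch$, and hence $\int b^+\ge1-Ch$. If $\lambda_\ep<\lambda_0$, this reads $\int\min(a^+,\lambda_0-\lambda_\ep)\le Ch$. Since $a\ge c$ on $B_{R/2}$, it follows that $\lambda_0-\lambda_\ep\le Ch$. In all cases $|\lambda_\ep-\lambda_0|\le Ch$, and \eqref{loc} becomes
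\begin{equation}\label{TF}
|\eta^2-a^+|\le Ch\quad\text{in }\overline B_{R+1}.
\end{equation}

\emph{Step 3: proof of \eqref{eta}.} By \eqref{a} and \eqref{TF}, we can enlarge $K$ so that $\eta^2\ge h$ for $r\le R-Kh$. Harnack's inequality \cite[Theorem 8.20]{GT} states that if $w>0$ and $|\Delta w|\le N\rho^{-2}w$ in $B_{4\rho}(x)$, then $\sup_{B_\rho(x)}w\le C(N)\inf_{B_\rho(x)}w$. It applies to $\eta$ with $|x|=R$ and $\rho=Kh$, because $|\eta^2-b|\le Ch$ in $B_{4Kh}(x)$, so that $|\Delta\eta|\le Ch^{-2}\eta$ there. As $B_{Kh}(x)$ touches $B_{R-Kh}$, we obtain $\eta^2\ge ch$ for all $r\le R+Kh$. Together with \eqref{TF}, this gives
\begin{equation}\label{comp}
c(a^++h)\le\eta^2\le C(a^++h)\quad\text{for }r\le R+Kh,
\end{equation}
which implies \eqref{eta}.

\medskip
\emph{Step 4: proof of \eqref{xi}.} In view of \eqref{tail}, we may take $r\le R+Kh$. Using \eqref{TF} on $(r,R+Kh)$ and \eqref{tail} beyond, we find
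\[
\xi(r)\le\int_r^\infty s\,a^+(s)\,ds+Ch(R+Kh-r)+Ch^2\le f_0a^++Ch(a^++h).
\]
By \eqref{TF} and \eqref{f0}, $f_0a^+\le f_0\eta^2+Cha^+$. We conclude by \eqref{comp}.
\end{proof}

\section{Splitting the energy}\label{S:split}

We recall the argument of \cite{LM}; it does not use Lemma \ref{L:eta}. For $u\in X$, set $v=u/\eta$ and
\[
e(v)=\frac12|\nabla v|^2+\frac{\eta^2}{4\ep^2}(1-|v|^2)^2,\qquad F(u)=\int_{\R^2}\eta^2e(v).
\]
If $u\in C_c^\infty$, we integrate the identity $|\nabla u|^2=\eta^2|\nabla v|^2+\nabla\eta\cdot\nabla(\eta|v|^2)$ and use \eqref{EL} to get
\begin{equation}\label{Q}
\int_{\R^2}\eta^2|\nabla v|^2=\int_{\R^2}|\nabla u|^2+\frac{\eta^2-b}{\ep^2}|u|^2 .
\end{equation}
The right-hand side is a bounded quadratic form on $X$. So if $u_n\in C_c^\infty$ tends to $u$ in $X$, the sequence $\eta\nabla(u_n/\eta)$ is Cauchy in $L^2$. It converges locally to $\eta\nabla v$, and thus \eqref{Q} holds on all of $X$. Consequently
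\[
F(u)=G_\ep(u)-\frac{\lambda_\ep}{2\ep^2}\int_{\R^2}|u|^2+\frac1{4\ep^2}\int_{\R^2}\eta^4 .
\]
In particular $F$ is continuous on $X$. Since $F(\eta)=M(\eta)=0$, we have for $u\in\ch$
\begin{equation}\label{split}
G_\ep(u)-G_\ep(\eta)=F(u),\qquad E_\ep(u)-E_\ep(\eta)=F(u)-\Omega M(u).
\end{equation}
Clearly $F(u)\ge0$, with equality exactly when $u=e^{i\alpha}\eta$. Hence $\eta$ is the only positive minimizer of $G_\ep$, and it is radial.

Finally, $(iu,\nabla u)=\eta^2(iv,\nabla v)$. For $u\in X\cap C^2$, polar coordinates and Stokes' theorem give
\begin{equation}\label{M}
M(u)=\int_0^\infty r\eta^2(r)\Big(\int_{\partial B_r}(iv,\nabla v)\cdot\tau\Big)dr=2\int_0^\infty r\eta^2(r)\Big(\int_{B_r}Jv\Big)dr,
\end{equation}
where $\tau$ is the counterclockwise unit tangent.

\section{Proofs of Theorems \ref{T1} and \ref{T2}}

In the next two lemmas, $v\in C^2(\R^2;\mathbb C)$ is arbitrary and the constants are universal. For $\sigma>0$, we write
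\[
e_\sigma(v)=\frac12|\nabla v|^2+\frac1{4\sigma^2}(1-|v|^2)^2,\qquad
Y=\frac{(iv,\nabla v)}{\max(1,|v|)} .
\]
The truncated current $Y$ satisfies
\begin{equation}\label{Y}
|Y|\le|\nabla v|,\qquad |Y-(iv,\nabla v)|\le\big|1-|v|^2\big|\,|\nabla v| .
\end{equation}

\begin{lem}\label{L:circle}
For every disk $B$ of radius $t\ge\sigma$,
\[
\Big|\int_BJv\Big|\le\frac1{4\pi}\Big(\int_{\partial B}Y\cdot\tau\Big)^2+C\sigma\int_{\partial B}e_\sigma(v).
\]
If $|v|\ge\frac12$ in $B$, the first term on the right can be omitted.
\end{lem}

\begin{proof}
Set
\[
I=\int_{\partial B}(iv,\nabla v)\cdot\tau=2\int_BJv,\qquad \Gamma=\int_{\partial B}Y\cdot\tau,\qquad m=\sigma\int_{\partial B}e_\sigma(v).
\]
By Young's inequality,
\begin{equation}\label{MM}
\int_{\partial B}\big|1-|v|^2\big|\,|\nabla v|\le\sqrt2\,m,
\end{equation}
so that $|I-\Gamma|\le\sqrt2\,m$ by \eqref{Y}. We claim that $\dist(I,2\pi\Z)\le Cm$.

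Suppose first that $|v|\ge\frac12$ on $\partial B$. Write locally $v=|v|e^{i\varphi}$, and let $d$ be the winding number of $v$ on $\partial B$. Since $|\partial_\tau\varphi|\le2|\nabla v|$, \eqref{MM} gives
\[
|I-2\pi d|=\Big|\int_{\partial B}(|v|^2-1)\,\partial_\tau\varphi\Big|\le2\sqrt2\,m .
\]
If $|v|\ge\frac12$ in all of $B$, then $d=0$, which proves the last assertion of the lemma.

Suppose next that $|v|<\frac12$ somewhere on $\partial B$. If $|v|\le\frac34$ on the whole circle, then $m\ge\frac{2\pi t}{4\sigma}(\frac7{16})^2$. If not, $|v|$ takes all values between $\frac12$ and $\frac34$ on the circle, and \eqref{MM} gives $\sqrt2\,m\ge\int_{1/2}^{3/4}(1-s^2)\,ds$. Either way $m\ge c$, and the claim holds because $\dist(I,2\pi\Z)\le\pi$.

It follows that $\dist(\Gamma,2\pi\Z)\le Cm$. Now every real number $\Gamma$ satisfies
\[
|\Gamma|-\frac{\Gamma^2}{2\pi}=\frac{|\Gamma|\,(2\pi-|\Gamma|)}{2\pi}\le\dist(\Gamma,2\pi\Z).
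\]
Hence $|I|\le\Gamma^2/(2\pi)+Cm$, as required.
\end{proof}

We now average over centers and radii. By convention, $B_s=\emptyset$ for $s\le0$.

\begin{lem}\label{L:disk}
Let $\sigma\le\delta<\ell$. For every $r>0$,
\begin{equation}\label{disk}
\Big|\int_{B_r}Jv\Big|\le\kappa\int_{B_r}e_\sigma(v)+\frac12\int_{B_r\setminus B_{r-2\ell}}|\nabla v|^2,
\qquad\text{with }\ \kappa=\frac{1+C\sigma/\delta}{\log(\ell/\delta)} .
\end{equation}
If $|v|\ge\frac12$ in $B_r$, the inequality also holds with $\kappa=C\sigma/\ell$.
\end{lem}

\begin{proof}
\emph{Step 1: averaging over centers.} Let $Z=Y\mathbf 1_{B_r}$ and $\Gamma(x,t)=\int_{\partial B_t(x)}Z\cdot\tau$. For $\delta\le t\le\ell$, the function
\[
\psi_t(y)=\frac{|B_t(y)\cap B_{r-\ell}|}{\pi t^2}
\]
takes values in $[0,1]$, equals $1$ on $B_{r-2\ell}$ and vanishes outside $B_r$. Since $|Jv|\le\frac12|\nabla v|^2$, Fubini's theorem gives
\[
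S:=\Big|\int_{B_r}Jv\Big|-\frac12\int_{B_r\setminus B_{r-2\ell}}|\nabla v|^2
\le\Big|\int\psi_t\,Jv\Big|\le\frac1{\pi t^2}\int_{B_{r-\ell}}\Big|\int_{B_t(x)}Jv\Big|\,dx .
\]
For $x\in B_{r-\ell}$, the circle $\partial B_t(x)$ lies in $B_r$. Hence $Z=Y$ on it, and
$\int_{B_{r-\ell}}\int_{\partial B_t(x)}e_\sigma(v)\,dx\le2\pi t\int_{B_r}e_\sigma(v)$. Lemma \ref{L:circle} therefore yields
\begin{equation}\label{scale}
S\le\frac1{4\pi^2t^2}\int_{\R^2}\Gamma(x,t)^2\,dx+\frac{C\sigma}t\int_{B_r}e_\sigma(v).
\end{equation}
If $|v|\ge\frac12$ in $B_r$, the first term on the right can be omitted, and the choice $t=\ell$ proves the last assertion.

\medskip
\emph{Step 2: averaging over radii.} With $n_\theta=(\cos\theta,\sin\theta)$, we have $\Gamma(x,t)=t\int_0^{2\pi}Z(x+tn_\theta)\cdot n_\theta^\perp\,d\theta$. Its Fourier transform in $x$ is
\[
\widehat\Gamma(k,t)=t\,\widehat Z(k)\cdot\int_0^{2\pi}e^{itk\cdot n_\theta}\,n_\theta^\perp\,d\theta
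=2\pi i\,t\,\mathsf J_1(t|k|)\ \widehat Z(k)\cdot\frac{k^\perp}{|k|},
\]
where $\mathsf J_n$ denotes the Bessel function of order $n$. The relations $\mathsf J_0'=-\mathsf J_1$ and $\mathsf J_1'=\mathsf J_0-\mathsf J_1/s$ give $(\mathsf J_0^2+\mathsf J_1^2)'=-2\mathsf J_1^2/s$, whence $\int_0^\infty\mathsf J_1^2(s)\,ds/s=\frac12$. By Plancherel's theorem and \eqref{Y},
\[
\frac1{4\pi^2}\int_0^\infty\!\!\int_{\R^2}\Gamma(x,t)^2\,dx\,\frac{dt}{t^3}\le\frac12\int_{\R^2}|Z|^2\le\int_{B_r}e_\sigma(v).
\]
Integrating \eqref{scale} against $dt/t$ over $(\delta,\ell)$, we obtain
\[
S\log(\ell/\delta)\le(1+C\sigma/\delta)\int_{B_r}e_\sigma(v).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $u\in X\cap C^2$ and $v=u/\eta$; we impose no mass constraint for the moment. Set
\[
L=|\log\ep|,\qquad \ell=L^{-2},\qquad \sigma=C_0\,\ep L,\qquad \delta=\ep L^2 .
\]
By \eqref{eta}, $\eta^2\ge cL^{-2}$ in $B_{R-\ell}$, so we can fix $C_0$ such that $e_\sigma(v)\le e(v)$ there. For small $\ep$, we have $\sigma\le\delta<\ell$ and $h\le\ell$, and \eqref{disk} holds with
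\[
\kappa=\frac{1+C/L}{L-4\log L}\le1 .
\]
Given $r>0$, let $\rho=\min(r,R-\ell)$. We use \eqref{disk} on $B_\rho$, and the bound $|Jv|\le e(v)$ on $B_r\setminus B_\rho$, to find
\[
\Big|\int_{B_r}Jv\Big|\le\kappa\int_{B_r}e(v)+\int_{B_r\setminus B_{\rho-2\ell}}e(v).
\]
We insert this in \eqref{M} and exchange the order of integration. A point with $|x|=s<R-3\ell$ belongs to $B_r\setminus B_{\rho-2\ell}$ only if $s<r\le s+2\ell$. Thus
\[
|M(u)|\le2\int_{\R^2}(\kappa\,\xi+\zeta)\,e(v),\qquad
\zeta(s)=\begin{cases}\int_s^{s+2\ell}r\eta^2(r)\,dr&\text{if }s<R-3\ell,\\[2pt] \xi(s)&\text{if }s\ge R-3\ell.\end{cases}
\]
We have $\zeta\le C\ell\eta^2$, by \eqref{eta} in the first case, and by \eqref{xi} and \eqref{f0} in the second. Moreover \eqref{xi} gives $2\xi\le(\omega_0^{-1}+C\ell)\eta^2$ everywhere. Therefore
\begin{equation}\label{key}
|M(u)|\le\Big(\frac\kappa{\omega_0}+C\ell\Big)F(u).
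\end{equation}
Under \eqref{Om}, and for $\ep$ small enough independently of $u$, this implies
\[
|\Omega M(u)|\le\frac{L-5\log L+C}{L-4\log L}\,F(u)\le\Big(1-\frac{\log L}{2L}\Big)F(u).
\]
Since $M$ and $F$ are continuous, the inequality extends by density to all $u\in X$. Now \eqref{split} gives \eqref{coercive}. The right-hand side of \eqref{coercive} is positive unless $u=e^{i\alpha}\eta$, and these functions all have the energy $E_\ep(\eta)$. They are therefore exactly the minimizers.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The minimizer $u$ is $C^2$ by elliptic regularity. We repeat the derivation of \eqref{key} with $\ell=L^{-3/2}$ and the same $\sigma$ and $\delta$. Since $|v|\ge\frac12$ in $B_{R-\ell}$, Lemma \ref{L:disk} now allows $\kappa=C\sigma/\ell\le\ell$. Hence $|\Omega M(u)|\le CAL^{-1/2}F(u)\le\frac12F(u)$ for small $\ep$. By minimality and \eqref{split}, $F(u)\le\Omega M(u)$. So $F(u)=0$, that is, $u=e^{i\alpha}\eta$.
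\end{proof}

\end{document}
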